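\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{hypL}{Hypothesis (L)}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\Ss{\mathcal{S}}
\newcommand\Qs{\mathcal{Q}}
\newcommand\As{\mathcal{A}}
\newcommand\ddd{\,\mathrm{d}}
\newcommand\sums[1]{\sum_{\substack{#1}}}
\newcommand\sumstar{\sideset{}{^*}\sum}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Quadric bundles over the plane]
{Points of bounded height on diagonal quadric bundles over the projective plane}
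\author{Claude}
\date{Autonomous unpublished manuscript}


\setcounter{tocdepth}{1}

\begin{abstract}
  We prove the linear growth conjecture of Batyrev and Manin for smooth diagonal hypersurfaces of bidegree $(1,2)$ in $\PP^2\times\PP^3$ over $\QQ$, assuming the Lindel\"of hypothesis for quadratic characters of cubic fields. We reduce the problem to the fourth moment of an exponential sum, dispose of the atypical arcs unconditionally, and then find cancellation between the denominators of the remaining ones. We also obtain the fourth moment of the number of fractional parts of $\alpha n^2$ in short intervals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Browning and Heath-Brown \cite{BHB20} established Manin's conjecture \cite{FMT89}, outside a thin set, for the bundle of quadric surfaces
\begin{equation*}
    t_1x_1^2+t_2x_2^2+t_3x_3^2+t_4x_4^2=0
\end{equation*}
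over $\PP^3$. Bonolis, Browning and Huang \cite{BBH24} did the same for its restrictions to lines in general position. In this article, we consider its restrictions to planes, which are Fano fourfolds. Assuming a case of the Lindel\"of hypothesis, we show that the number of rational points of anticanonical height at most $B$ in an explicit open subset is $B^{1+o(1)}$, as conjectured by Batyrev and Manin \cite{BM90}.

For the diagonal conic bundle of bidegree $(1,2)$ in $\PP^2\times\PP^2$, Le Boudec \cite{LB15} determined the order of magnitude of the counting function by working with the fibers of both projections. For quadric surface bundles over $\PP^2$, the two projections leave a gap. Points with $|t|\le T$ and $|x|\le X$ can be counted in lattices if $T\ge X$, while uniform estimates for the individual quadrics give the expected bound if $T\le X^{2/3}$. Browning and Verzobio \cite{BV26} recently used a new estimate for diagonal quadric surfaces to make unconditional progress towards linear growth for hypersurfaces of small bidegree in $\PP^3\times\PP^3$ and $\PP^3\times\PP^2$. We are not aware of an earlier proof, conditional or not, of the conjectured exponent for our fourfolds.

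The same equation governs the quadruple correlations of the sequence $\alpha n^2$ modulo $1$. Its pair correlation is Poissonian for almost all $\alpha$ by the work of Rudnick and Sarnak \cite{RS98}, and the higher correlations are expected to be Poissonian as well; see \cite{RSZ01}. Technau and Walker \cite{TW22} determined, for almost all $\alpha$, the third moment of the number of the first $N$ terms in a random interval of length $M/N$ with $M>N^{1/4+\epsilon}$. Under our hypothesis, we reach the fourth moment, for $M$ as small as $N^\epsilon$.

\subsection{The fourfolds and their heights}\label{sec:fourfolds}

Let $\ell_1,\dots,\ell_4\in\ZZ[y_1,y_2,y_3]$ be linear forms any three of which are linearly independent. Hence $a_1\ell_1+\dots+a_4\ell_4=0$ for some nonzero integers $a_i$. The hypersurface $V\subset\PP^2_\QQ\times\PP^3_\QQ$ defined by
\begin{equation*}
    \ell_1(y)x_1^2+\ell_2(y)x_2^2+\ell_3(y)x_3^2+\ell_4(y)x_4^2=0
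\end{equation*}
is a smooth Fano fourfold. An anticanonical height function is $H(y,x):=|y|^2|x|^2$, where $y\in\ZZ^3$ and $x\in\ZZ^4$ are primitive and $|\cdot|$ is the maximum norm.

Let $U\subset V$ be the complement of the divisors $\ell_i(y)=0$ and of the eight planes defined by $x_1^2/a_1=\dots=x_4^2/a_4$. (Such a plane contains $\gg B^{3/2}$ points of height at most $B$ if it is defined over $\QQ$.) We write
\begin{equation*}
    N_{U,H}(B):=|\{(y,x)\in U(\QQ):H(y,x)\le B\}|.
\end{equation*}
Let $E(T,X)$ be the number of solutions of
\begin{equation}\label{eq:system}
    t_1+t_2+t_3+t_4=t_1x_1^2+t_2x_2^2+t_3x_3^2+t_4x_4^2=0
\end{equation}
in integers with $0<|t_i|\le T$ and $|x_i|\le X$.

\subsection{The main result}\label{sec:main_result}

We work under the following hypothesis.

\begin{hypL}
    Let $\sigma>1/2$ and $\epsilon>0$. For all cubic number fields $K$ and all quadratic field extensions $K'/K$, the Hecke $L$-function $L(s,\psi)=\zeta_{K'}(s)/\zeta_K(s)$ satisfies
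    \begin{equation*}
        L(s,\psi)\ll_{\sigma,\epsilon}(|\disc K'|\cdot|s|)^\epsilon\quad\text{for }\Re s=\sigma.
    \end{equation*}
\end{hypL}

Since $L(s,\psi)$ is entire and its zeros in the critical strip are zeros of $\zeta_{K'}$, this follows from the Riemann hypothesis for the Dedekind zeta functions of sextic fields; see \cite[Theorem~5.19]{IK04}.

\begin{theorem*}
    Assume Hypothesis \textup{(L)}, and let $\epsilon>0$. For all $T,X\ge1$, we have
    \begin{equation}\label{eq:main_E}
        E(T,X)\ll_\epsilon T^2X^{2+\epsilon}+T^3X.
    \end{equation}
    For every $V$ as in Section~\ref{sec:fourfolds} and all sufficiently large $B$, we have
    \begin{equation}\label{eq:main_N}
        B\ll_V N_{U,H}(B)\ll_{V,\epsilon}B^{1+\epsilon}.
    \end{equation}
\end{theorem*}

Up to the factor $X^\epsilon$, both terms in \eqref{eq:main_E} are attained: the first by the solutions whose terms cancel in pairs, and the second by those with $x_1=\dots=x_4$.

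For an integer $N$ and $1\le M\le N$, let $Z_{N,M}(\alpha,\beta)$ be the number of $n\in\{1,\dots,N\}$ such that the fractional part of $\alpha n^2-\beta$ is less than $M/N$.

\begin{corollary*}
    Assume Hypothesis \textup{(L)}. Then
    \begin{equation}\label{eq:central_moment}
        \int_0^1\int_0^1(Z_{N,M}(\alpha,\beta)-M)^4\ddd\beta\ddd\alpha\ll_\epsilon M^2N^\epsilon.
    \end{equation}
    For almost all $\alpha$, all $\delta>0$ and $k\in\{3,4\}$, we have
    \begin{equation*}
        \int_0^1Z_{N,M}(\alpha,\beta)^k\ddd\beta=M^k(1+o(1))
    \end{equation*}
    as $N\to\infty$, uniformly for $N^\delta\le M\le N$.
\end{corollary*}

\begin{remark*}
    Proofs of the Riemann hypothesis for all Dedekind zeta functions have been announced very recently; see \cite{ERH26a,ERH26b}. If they are correct, our results are unconditional. We have not verified them, and therefore we state Hypothesis (L) as an assumption. It is used only in Proposition~\ref{prop:generic}.

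    We determine the exponent of $B$, but not the asymptotic formula predicted by Manin's conjecture. Our argument also requires the quadrics to be diagonal.
\end{remark*}

\subsection{Overview of the proof}

We use the circle method with two Kloosterman refinements, that is, with cancellation in the sums over both the numerators $a$ and the denominators $q$. This is the approach to diagonal cubic forms of Hooley \cite{Hoo86} and Heath-Brown \cite{HB98}, who assume analytic continuation and the Riemann hypothesis for the Hasse--Weil $L$-functions of hyperplane sections. Like Hooley, we use positivity to work with smooth overlapping arcs. For a recent unconditional application of the circle method to a related cubic form, see the work of Browning, Munshi and Wang \cite{BMW26}.

Let $T\le X$. Poisson summation in $x$, with dual variable $c\in\ZZ^4$, leads to the plane cubic curve
\begin{equation*}
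    \frac{c_1^2}{t_1}+\dots+\frac{c_4^2}{t_4}=t_1+\dots+t_4=0.
\end{equation*}
Taking absolute values at this point gives an error that is larger than the expected count by the factor $S=T^{3/2}/X$. This explains the barrier at $T=X^{2/3}$.

A second Poisson summation, in $t$, intersects the cubic with a line $u\cdot t=0$. The intersection generically defines a cubic field $K$, and the exponential sum modulo a prime is essentially a coefficient of the $L$-function of $K(\sqrt{t_1t_2t_3t_4})/K$. Thus only Hecke $L$-functions occur. Square-root cancellation in $q$ replaces the factor $S$ by $S^{-1/2}$, which is just enough to close the gap.

The difficulty is that there is nothing to spare when $T$ is close to $X^{2/3}$. Long arcs and high prime powers in $q$ both cause losses in the second estimate. We deal with them by showing that the first estimate gains a factor $\theta Y^{2/3}$ on arcs that are $\theta$ times longer than usual and whose denominators have a cube-full part of size $Y$. The second estimate loses only the square root of this factor, so one of the two always suffices. As a result, quite crude bounds at the bad primes are enough. Finally, the pairs $(u,c)$ that do not give an entire $L$-function are counted by divisor arguments.

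\subsection{Plan of the article}

In Section~\ref{sec:restrictions}, we decompose a smoothed version of $E(T,X)$ according to the sizes of the arcs and their denominators.

In Section~\ref{sec:first}, we prove the unconditional estimate (Proposition~\ref{prop:first}).

In Section~\ref{sec:sums}, we study the exponential sums that result from the second Poisson summation.

In Section~\ref{sec:second}, we sum them over $q$, $u$ and $c$ to obtain the conditional estimate (Proposition~\ref{prop:second}), and we deduce the Theorem and the Corollary.

\subsection{Notation and conventions}

We write $e(z)=e^{2\pi iz}$ and $e_q(z)=e(z/q)$. A star restricts a sum to reduced residue classes, and $r_q(n)=\sum^*_{a\bmod q}e_q(an)$ is the Ramanujan sum. The letter $p$ denotes a prime, with valuation $v_p$ and, for odd $p$, Legendre symbol $\chi_p$. We write $m\mid n^\infty$ if every prime factor of $m$ divides $n$. The \emph{cube-full part} of $q$ is the product of the $p^{v_p(q)}$ with $v_p(q)\ge3$.

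We fix a small $\epsilon>0$ and write $A\lesssim A'$ if $|A|\ll_\epsilon X^{O(\epsilon)}A'$. Implied constants may depend on the fixed weight functions, and on the exponent $n$ in estimates that express rapid decay. We will often use that an integer $0<|m|\ll X^{O(1)}$ has $\lesssim1$ divisors, that $O(1)^{\omega(m)}\lesssim1$, and that there are $\lesssim1$ positive integers $m'\ll X^{O(1)}$ with $m'\mid m^\infty$.

Let
\begin{equation*}
    \Lambda:=\{t\in\ZZ^4:t_1+t_2+t_3+t_4=0\}.
\end{equation*}
Any three of the $t_i$ are coordinates on $\Lambda$. We use the measure $\mathrm{d}t_1\,\mathrm{d}t_2\,\mathrm{d}t_3$ on $\Lambda\otimes\RR$, and we identify the dual lattice with $\Lambda^\vee:=\ZZ^3\times\{0\}$. For $c\in\ZZ^4$, we define
\begin{align*}
    F_c(t)&:=c_1^2t_2t_3t_4+c_2^2t_1t_3t_4+c_3^2t_1t_2t_4+c_4^2t_1t_2t_3,\\
    \Pi_0(c)&:=\prod(c_1\pm c_2\pm c_3\pm c_4),\qquad\Pi(c):=c_1c_2c_3c_4\Pi_0(c),
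\end{align*}
where the product runs over all eight choices of signs. We regard $F_c$ as a ternary cubic form on $\Lambda$. It takes the values $-2c_i^2$ at permutations of $(0,1,1,-2)$. Hence it is nonzero for $c\ne0$, and its content divides $2\gcd(c_1,\dots,c_4)^2$.

\section{Restrictions of the mean value}\label{sec:restrictions}

Fix a smooth function $w:\RR\to[0,1]$ that is supported in $[1/2,3]$ and equals $1$ on $[1,2]$. Let
\begin{equation*}
    f_q(\alpha,\beta;T):=\sums{t,x\in\ZZ\\\gcd(t,q)=1}w\left(\frac tT\right)w\left(\frac xX\right)e(\alpha tx^2+\beta t).
\end{equation*}
Our main task is to show that, under Hypothesis (L),
\begin{equation}\label{eq:goal}
    \int_0^1\int_0^1|f_1(\alpha,\beta;T)|^4\ddd\beta\ddd\alpha\lesssim T^2X^2\quad\text{for }1\le T\le X.
\end{equation}

\subsection{Removing common factors}

With $Q:=XT^{1/2}$, let
\begin{equation*}
    \Ss(T):=\sum_{q\le Q}\ \sumstar_{a\bmod q}\int_{|\eta|\le\frac1{qQ}}\int_0^1\left|f_q\left(\frac aq+\eta,\beta;T\right)\right|^4\ddd\beta\ddd\eta.
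\end{equation*}

\begin{lemma}\label{lem:coprime}
    For $1\le T\le X$, the left-hand side of \eqref{eq:goal} is $\lesssim\sum_{d\le3T}\Ss(T/d)$.
\end{lemma}

\begin{proof}
    By Dirichlet's theorem, every $\alpha$ is $a/q+\eta$ with $q\le Q$, $\gcd(a,q)=1$ and $|\eta|\le1/(qQ)$. Sorting $t$ by $d=\gcd(t,q)$ and applying H\"older's inequality gives
    \begin{equation*}
        |f_1(\alpha,\beta;T)|^4\lesssim\sums{dq'=q\\d\le3T}\left|f_{q'}\left(\frac a{q'}+d\eta,d\beta;\frac Td\right)\right|^4.
    \end{equation*}
    Each class of $a$ modulo $q'$ occurs at most $d$ times, and the substitution $\eta'=d\eta$ gives a factor $1/d$. The resulting ranges $q'\le Q/d$ and $|\eta'|\le1/(q'Q)$ are contained in those of $\Ss(T/d)$, where $Q$ is replaced by $Q/d^{1/2}$.
\end{proof}

From here until the proof of Proposition~\ref{prop:S}, we assume $X\ge1$ and $1/3\le T\le X$.

\subsection{Restricting the arcs and their denominators}

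Let $R,\theta,Y\in\{1,2,4,\dots\}$ satisfy
\begin{equation}\label{eq:ranges}
    P:=R\theta\le Q\le X^{3/2},\qquad Y\le2R.
\end{equation}
Let $\Qs$ be the set of positive integers whose cube-full part lies in $[Y,2Y)$. For $\theta\ge2$, let $W(z):=w(|z|)$. For $\theta=1$, let $W:\RR\to[0,1]$ be a fixed smooth function that is supported in $[-3,3]$ and equals $1$ on $[-2,2]$. We put
\begin{equation*}
    w_0(\tau):=w(\tau_1)w(\tau_2)w(-\tau_3)w(-\tau_4),\qquad w_1(x):=w(x_1)\cdots w(x_4).
\end{equation*}
For $\gcd(t_1t_2t_3t_4,q)=1$, and for $\tau$ in the support of $w_0$, we define
\begin{align*}
    G_q(t,c)&:=\sumstar_{a\bmod q}\ \prod_{i=1}^4\ \sum_{b\bmod q}e_q(at_ib^2+c_ib),\\
    I(\tau,\xi)&:=\int_\RR W\left(\frac z\theta\right)\int_{\RR^4}w_1(x)\,e\Big(z\sum_i\tau_ix_i^2-\xi\cdot x\Big)\ddd x\ddd z.
\end{align*}
Finally, let
\begin{equation}\label{eq:Sigma}
    \Sigma(c):=\frac1{T^3}\sum_{q\in\Qs}\frac{w(q/R)}{q^4}\sums{t\in\Lambda\\\gcd(t_1t_2t_3t_4,q)=1}w_0\left(\frac tT\right)G_q(t,c)\,I\left(\frac tT,\frac{Xc}q\right).
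\end{equation}

\begin{lemma}\label{lem:dyadic}
    For some $R,\theta,Y$ as in \eqref{eq:ranges}, we have $\Ss(T)\lesssim T^2X^2\sum_{c\in\ZZ^4}|\Sigma(c)|$, unless $\Ss(T)=0$.
\end{lemma}

\begin{proof}
    The integrand is nonnegative. Hence $\Ss(T)$ is at most the sum of
    \begin{equation*}
        \sum_{q\in\Qs}w\left(\frac qR\right)\sumstar_{a\bmod q}\int_\RR W\left(\frac{\eta Q^2}\theta\right)\int_0^1\left|f_q\left(\frac aq+\eta,\beta;T\right)\right|^4\ddd\beta\ddd\eta
    \end{equation*}
    over the $\lesssim1$ triples $(R,\theta,Y)$. We expand the fourth power and change the signs of $t_3,t_4$, so that the integral over $\beta$ restricts $t$ to $\Lambda$. Then we apply Poisson summation modulo $q$ to $x\in\ZZ^4$ and substitute $z=\eta Q^2$. Since $X^4/Q^2=T^2X^2/T^3$, the result is $T^2X^2\sum_c\Sigma(c)$.
\end{proof}

We fix $R,\theta,Y$ as in \eqref{eq:ranges}.

\subsection{Gauss sums and oscillatory integrals}

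\begin{lemma}\label{lem:gauss}
    The sum $G_q(t,c)$ is multiplicative in $q$, and it does not change if $t$ is multiplied by a unit modulo $q$. For odd $q$, we have
    \begin{equation}\label{eq:G_odd}
        G_q(t,c)=q^2\left(\frac{t_1t_2t_3t_4}q\right)r_q(F_c(t)).
    \end{equation}
    For all $q$, we have $G_q(t,c)\ll q^2\gcd(q,F_c(t))$. Furthermore, $G_{p^k}(t,c)=0$ unless $p^{k-1}\mid4F_c(t)$.
\end{lemma}

\begin{proof}
    The first statement follows from the Chinese remainder theorem and a change of the variable $a$. For odd $q$, the sum over $b$ is
    \begin{equation*}
        \varepsilon_q\,q^{1/2}\left(\frac{at_i}q\right)e_q(-\overline{4at_i}\,c_i^2)
    \end{equation*}
    with $\varepsilon_q^4=1$. This gives \eqref{eq:G_odd}, and hence the other claims for odd moduli.

    For $q=2^k$, we may assume $k\ge4$. The sum over $b$ vanishes if $c_i$ is odd. Otherwise, it is $e_q(-\overline{at_i}(c_i/2)^2)$ times a number of absolute value $(2q)^{1/2}$ that depends only on $q$ and on $at_i$ modulo $8$. The sum over $\overline a$ in a class modulo $8$ then vanishes unless $2^{k-3}\mid F_c(t)/4$, and $|G_q(t,c)|\le4q^3$.
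\end{proof}

The second Poisson summation will involve
\begin{equation*}
    J(\nu,\xi):=\int_{\Lambda\otimes\RR}w_0(\tau)I(\tau,\xi)e(-\nu\cdot\tau)\ddd\tau\qquad(\nu\in\RR^3\times\{0\}).
\end{equation*}

\begin{lemma}\label{lem:integrals}
    Let $\Xi(\xi):=\sum_i\xi_i^2/\tau_i$. For all $n,j\ge0$ and $\rho\in[1/2,3]$, we have
    \begin{align}
        I(\tau,\xi)&\ll\theta^{-1}\left(1+\frac{|\xi|+|\Xi(\xi)|}\theta\right)^{-n},\label{eq:I}\\
        \frac{\partial^j}{\partial\rho^j}J\left(\frac\nu\rho,\frac\xi\rho\right)&\ll_j\theta^{-2}\left(1+\frac{|\nu|+|\xi|}\theta\right)^{-n}.\label{eq:J}
    \end{align}
\end{lemma}

\begin{proof}
    For $\theta=1$, both bounds follow from integration by parts. Let $\theta\ge2$, so that $|z|\asymp\theta$ throughout.

    By the second derivative test and integration by parts, the integral over $x_i$ is $\ll\theta^{-1/2}(1+|\xi_i|/\theta)^{-n}$. Hence $I\ll\theta^{-1}(1+|\xi|/\theta)^{-n}$. On the other hand, the identity
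    \begin{equation*}
        \int_\RR w(x)e(\lambda x^2-\xi x)\ddd x=\frac{e(\sgn(\lambda)/8)}{|2\lambda|^{1/2}}\int_\RR\widehat w(y)\,e\left(-\frac{(\xi-y)^2}{4\lambda}\right)\ddd y
    \end{equation*}
    and the substitution $s=\theta/z$ give
    \begin{equation*}
        I\ll\frac1\theta\int_{\RR^4}|\widehat{w_1}(y)|\left|\int_\RR W\left(\frac1s\right)e\left(-\frac{s\,\Xi(\xi-y)}{4\theta}\right)\ddd s\right|\ddd y.
    \end{equation*}
    The inner integral is $\ll(1+|\Xi(\xi-y)|/\theta)^{-n}$, and $\Xi(\xi-y)=\Xi(\xi)+O(|y||\xi|+|y|^2)$. Therefore, $I\ll\theta^{-1}(1+|\xi|/\theta)^n(1+|\Xi(\xi)|/\theta)^{-n}$. Together, the two bounds imply \eqref{eq:I}.

    Rescaling $(\tau,x,z)$ by $(\rho,\rho,\rho^{-3})$ shows that $J(\nu/\rho,\xi/\rho)$ is obtained from $J(\nu,\xi)$ by replacing the weight by $\rho^4W(z/(\rho^3\theta))w_0(\rho\tau)w_1(\rho x)$. Its derivatives in $\rho$ are finite sums of product weights of the same kind, so it suffices to bound $J(\nu,\xi)$ for such weights. By Fourier inversion, the integral over $(\tau,x)$ equals
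    \begin{equation*}
        \int_\RR\prod_{i=1}^4\Phi_i(\nu_i+\beta,\xi_i)\ddd\beta,
    \end{equation*}
    where $\Phi_i$ is the Fourier transform on $\RR^2$ of $e(z\tau x^2)$ times a smooth weight supported in $|\tau|\asymp x\asymp1$. The Hessian determinant $-4x^2$ of $\tau x^2$ does not vanish there. Hence $\Phi_i\ll\theta^{-1}$ uniformly, by the decay of the Fourier transform of a measure on a surface of nonzero curvature \cite[Chapter~VIII, \S3]{Ste93}. With integration by parts, this gives $\Phi_i(\nu_i,\xi_i)\ll\theta^{-1}(1+(|\nu_i|+|\xi_i|)/\theta)^{-n}$. The integrals over $\beta$ and $z$ each contribute a factor $\theta$, and \eqref{eq:J} follows since $\nu_4=0$.
\end{proof}

Let
\begin{equation}\label{eq:C}
    C:=X^\epsilon\left(1+\frac PX\right)\lesssim T^{1/2}.
\end{equation}
By \eqref{eq:I}, the terms in \eqref{eq:Sigma} that violate one of the conditions
\begin{equation}\label{eq:localization}
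    |c|\le C,\qquad\left|\sum_{i=1}^4\frac{c_i^2}{t_i}\right|\le\frac{C^2}{\theta T}
\end{equation}
contribute $O_\epsilon(1)$ to $\sum_c|\Sigma(c)|$.

\section{The unconditional estimate}\label{sec:first}

\subsection{Two counting problems}

\begin{lemma}\label{lem:zeros}
    There are $\lesssim T^3$ pairs $(t,c)\in\Lambda\times\ZZ^4$ with $0<|t_i|\le3T$, $|c|\le C$ and $F_c(t)=0$.
\end{lemma}

\begin{proof}
    The case $c=0$ contributes $O(T^3)$. Let $c\ne0$. By \cite[Theorem~3]{HB02}, a ternary form of degree $d$ that is irreducible over $\QQ$ has $O_{d,\epsilon}(T^{2/d+\epsilon})$ primitive zeros of size $O(T)$, uniformly in its coefficients. Including multiples, the nonlinear factors of $F_c$ therefore contribute $\lesssim C^4T$ pairs.

    Suppose that $F_c$ vanishes on a line in $\PP(\Lambda\otimes\QQ)$ other than the lines $t_i=0$. On it, the $t_i$ are nonzero linear forms, no three of which are proportional. Since the poles of $\sum c_i^2/t_i$ cancel, the indices with $c_i\ne0$ fall into pairs with proportional $t_i$. Hence either two of the $c_i$ vanish, or, after renumbering, $t_2=\lambda t_1$ and $t_4=\lambda't_3$. In the second case, $\sum t_i=0$ forces $\lambda=\lambda'=-1$, so that $c_1^2=c_2^2$ and $c_3^2=c_4^2$. Thus there are $O(C^2)$ such $c$, contributing $O(C^2T^2)$ pairs. We conclude by \eqref{eq:C}.
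\end{proof}

\begin{lemma}\label{lem:congruence}
    Let $d\ge1$, and let $t_1,\dots,t_4$ be coprime to $d$ with $|t_i|\asymp T$. The number of $c\in\ZZ^4$ satisfying \eqref{eq:localization} and $d\mid F_c(t)$ is
    \begin{equation*}
        \lesssim\frac{C^4}{d\theta}+C^2.
    \end{equation*}
\end{lemma}

\begin{proof}
    Divide $\RR$ into intervals of length $C^2/(\theta T)$. We sort the pairs $(c_1,c_2)$ by the interval containing $c_1^2/t_1+c_2^2/t_2$ and by the class of this number modulo $d$. We sort $(c_3,c_4)$ in the same way, using $-c_3^2/t_3-c_4^2/t_4$. In a solution, the classes agree and the intervals are equal or adjacent.

    By the Cauchy--Schwarz inequality and symmetry, it suffices to bound the number of $(c_1,c_2,c_1',c_2')$ of size at most $C$ such that $m_i=c_i^2-c_i'^2$ satisfy
    \begin{equation*}
        m_1t_2+m_2t_1\equiv0\pmod d,\qquad\left|\frac{m_1}{t_1}+\frac{m_2}{t_2}\right|\le\frac{C^2}{\theta T}.
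    \end{equation*}
    A nonzero $m_i$ arises in $\lesssim1$ ways, and $m_i=0$ in $O(C)$ ways. For each of the $O(C^2)$ values of $m_2$, there are $O(1+C^2/(d\theta))$ values of $m_1$. This settles the case $m_1m_2\ne0$. If one $m_i$ vanishes, the other has $O(C^2/(d\theta))$ possible nonzero values. Hence the remaining cases contribute $\lesssim C^3/(d\theta)+C^2$.
\end{proof}

\subsection{Summation with absolute values}

\begin{prop}\label{prop:first}
    We have
    \begin{equation*}
        \sum_{c\in\ZZ^4}|\Sigma(c)|\lesssim1+\frac{P^3}{X^4\theta Y^{2/3}}\qquad\text{and}\qquad\sums{c\in\ZZ^4\\\Pi(c)=0}|\Sigma(c)|\lesssim1.
    \end{equation*}
\end{prop}

\begin{proof}
    We may assume \eqref{eq:localization}. By Lemmas~\ref{lem:gauss} and \ref{lem:integrals}, each triple $(q,t,c)$ contributes
    \begin{equation*}
        \ll\frac{\gcd(q,F_c(t))}{T^3R^2\theta}.
    \end{equation*}
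    By Lemma~\ref{lem:zeros}, the triples with $F_c(t)=0$ contribute $\lesssim1$ in total. For $F_c(t)\ne0$, we use $\sum_{q\le Z}\gcd(q,F_c(t))\lesssim Z$. The $O(C^3)$ vectors with $\Pi(c)=0$ then contribute $\lesssim C^3/P\lesssim1+P^2/X^3$, which gives the second claim by \eqref{eq:ranges}.

    For the first claim, we write $q=mq'$, where $m$ is the cube-full part, and sum over $q'\le3R/Y$ in the same way. Then we bound $\gcd(m,F_c(t))$ by the sum of the common divisors $d$ of $m$ and $F_c(t)$, and sum over $c$ using Lemma~\ref{lem:congruence}. As there are $O(Y^{1/3})$ cube-full $m<2Y$ and $O(T^3)$ vectors $t$, we obtain
    \begin{equation*}
        \lesssim\frac1{PY}\sum_m\sum_{d\mid m}d\left(\frac{C^4}{d\theta}+C^2\right)\lesssim\frac{C^4}{P\theta Y^{2/3}}+\frac{C^2Y^{1/3}}P.
    \end{equation*}
    The first term is satisfactory. The second is $\lesssim1+P^{4/3}/X^2\ll1$ by \eqref{eq:ranges}.
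\end{proof}

\section{The complete exponential sums}\label{sec:sums}

From here, we only consider $c$ with $\Pi(c)\ne0$ and $|c|\le C$. Poisson summation modulo $q$ in $t$ turns \eqref{eq:Sigma} into
\begin{equation}\label{eq:Sigma_dual}
    \Sigma(c)=\sum_{u\in\Lambda^\vee}\Sigma(u,c),\qquad\Sigma(u,c):=\sum_{q\in\Qs}\frac{w(q/R)}{q^3}A_q(u,c)\,J\left(\frac{Tu}q,\frac{Xc}q\right),
\end{equation}
where
\begin{equation}\label{eq:A}
    A_q(u,c):=\frac1{q^4}\sum_tG_q(t,c)e_q(u\cdot t)=\frac1{q^4\varphi(q)}\sum_tG_q(t,c)r_q(u\cdot t),
\end{equation}
and $t$ runs through the elements of $\Lambda/q\Lambda$ whose coordinates are units. The second expression is obtained by averaging over the multiples of $t$ by units, and it shows that $A_q(u,c)$ is multiplicative in $q$.

For $u\ne0$, let $\Lambda_u:=\{t\in\Lambda:u\cdot t=0\}$, which has rank $2$. Let $F_{u,c}$ be the binary cubic form obtained by restricting $F_c$ to $\Lambda_u$, written in a reduced basis. Its coefficients are $\ll(|u||c|)^{O(1)}$.

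\subsection{The good primes}

\begin{lemma}\label{lem:curve}
    The plane cubic curve $F_c=0$ is smooth over $\QQ$, and over $\FF_p$ for $p\nmid2\Pi(c)$. In both cases, it meets the lines $t_i=0$ only in the six points $P_{ij}$ given by $t_i=t_j=0$. For $p\nmid2\Pi(c)$, the sum of $\chi_p(t_1t_2t_3t_4)$ over its $\FF_p$-points is $O(p^{1/2})$.
\end{lemma}

\begin{proof}
    At a singular point with $t_1t_2t_3t_4\ne0$, all $c_i^2/t_i^2$ are equal, so that $\sum t_i=0$ implies $\Pi_0(c)=0$. If $t_1=0$ on the curve, then $t_2t_3t_4=0$. At $P_{12}$, the linear part of $F_c$ is a nonzero multiple of $c_2^2t_1+c_1^2t_2$. Hence the curve is smooth there, and $t_1,t_2$ vanish to order one.

    Therefore, $t_1t_2t_3t_4$ cuts out the divisor $2\sum P_{ij}$. If $t_1t_2t_3t_4/t_1^4$ were a square in the function field over $\overline{\FF}_p$, then $\sum P_{ij}$ would be cut out by a conic. This conic would meet each of the four lines $t_i=0$ in three points and hence contain them, which is absurd. Thus the square root defines a geometrically irreducible unramified double cover, and the Hasse--Weil bound for both curves gives the last claim.
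\end{proof}

For $u\ne0$, let
\begin{equation*}
    \Delta(u,c):=2\,\Pi(c)\disc(F_{u,c})\prod_{i<j}(u_i-u_j).
\end{equation*}

\begin{lemma}\label{lem:good}
    If $p\nmid2\Pi(c)$, then $A_p(0,c)\ll p^{1/2}$, and $A_{p^k}(0,c)=0$ for $k\ge2$.

    If $u\ne0$ and $p\nmid\Delta(u,c)$, then $A_{p^k}(u,c)=0$ for $k\ge2$, and
    \begin{equation*}
        A_p(u,c)=\sums{t\in\PP(\Lambda_u/p\Lambda_u)\\F_c(t)=0}\chi_p(t_1t_2t_3t_4)+O(p^{-1/2}).
    \end{equation*}
\end{lemma}

\begin{proof}
    Let $k\ge2$. By \eqref{eq:G_odd} and \eqref{eq:A}, only those $t$ with $p\mid F_c(t)$ and $p\mid u\cdot t$ contribute. At such a $t$, the derivative of $F_c$ is nonzero modulo $p$ in some direction $t'\in\Lambda$ with $u\cdot t'=0$. This holds by Lemma~\ref{lem:curve} if $u=0$, and because $p\nmid\disc(F_{u,c})$ otherwise. The sum of $r_{p^k}(F_c(t+sp^{k-1}t'))$ over $s$ modulo $p$ is then zero, while the other factors do not depend on $s$.

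    For $k=1$, we have
    \begin{equation*}
        A_p(u,c)=\frac1{p^2}\sum_{t\in\PP(\Lambda/p\Lambda)}\chi_p(t_1t_2t_3t_4)\left(p\mathbf{1}_{F_c(t)=0}-1\right)\left(p\mathbf{1}_{u\cdot t=0}-1\right).
    \end{equation*}
    The sum of $\chi_p(t_1t_2t_3t_4)$ over the whole plane is $O(p)$, since the sum of $\chi_p(t_1t_2)$ over $t_1+t_2=s$ is $O(1)$ for $s\ne0$. Over the cubic, the sum is $O(p^{1/2})$ by Lemma~\ref{lem:curve}. This settles the case $u=0$. If $p\nmid\Delta(u,c)$, the line $u\cdot t=0$ contains none of the $P_{ij}$. Hence $t_1t_2t_3t_4$ has four distinct zeros on it, and the sum over this line is $O(p^{1/2})$ as well.
\end{proof}

\subsection{The bad primes}

Let $\mu$ denote the Haar probability measure on a free $\ZZ_p$-module of finite rank.

\begin{lemma}\label{lem:cubic_measure}
    Let $F$ be a nonzero cubic form over $\ZZ_p$ in $n\le3$ variables whose content has valuation $j$. For $l\ge0$, we have
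    \begin{equation*}
        \mu\{z\in\ZZ_p^n:p^l\mid4F(z)\}\ll p^{-\lceil(l-j)/3\rceil}.
    \end{equation*}
\end{lemma}

\begin{proof}
    We may assume $j=0$. By Lagrange interpolation, some $z'\in\{0,1,2,3\}^n$ satisfies $v_p(F(z'))\le v_p(6^n)$. For fixed $z$, the polynomial $F(z+sz')$ in $s$ has leading coefficient $F(z')$. If $p^l\mid4F(z+sz')$, then $v_p(s-\rho)\ge l'/3$ for one of its three roots $\rho$, where $l'=l-v_p(4\cdot6^n)$. The set of such $s\in\ZZ_p$ has measure at most $3p^{-\lceil l'/3\rceil}$. It remains to average over $z$.
\end{proof}

Let $h:=\gcd(c_1,\dots,c_4)$. For $u\ne0$, write $u=gu'$ with $g=g(u)\ge1$ and $u'$ primitive. Let $j_p:=0$ if three of the four coordinates of $u'$ are congruent to each other modulo $p$. Otherwise, let $j_p$ be the valuation of the content of $F_{u,c}$; this form is nonzero by Lemma~\ref{lem:curve}. We put
\begin{equation*}
    \kappa=\kappa(u,c):=g^2\lcm\Big(h,\prod_pp^{\lceil j_p/2\rceil}\Big).
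\end{equation*}

\begin{lemma}\label{lem:bad}
    Let $k\ge1$. We have $A_{p^k}(0,c)\ll p^{5k/3+v_p(h)}$. For $u\ne0$, we have
    \begin{align}
        &A_{p^k}(u,c)\ll p^{k+v_p(g)},\label{eq:A_trivial}\\
        &A_p(u,c)\ll1\quad\text{and}\quad A_{p^k}(u,c)\ll p^{k-\lceil(k-1)/3\rceil}\quad\text{if }p\nmid\kappa,\label{eq:A_primitive}\\
        &A_{p^k}(u,c)\ll p^{v_p(\kappa)}\cdot\begin{cases}p^{k/2},&k\le2,\\p^{5k/6},&k\ge3.\end{cases}\label{eq:A_kappa}
    \end{align}
\end{lemma}

\begin{proof}
    Let $\mu(l,m)$ be the measure of the set of $t\in\Lambda\otimes\ZZ_p$ with unit coordinates such that $p^l\mid4F_c(t)$ and $p^m\mid u\cdot t$. By \eqref{eq:A}, Lemma~\ref{lem:gauss} and the formula for Ramanujan sums,
    \begin{equation}\label{eq:A_measure}
        A_{p^k}(u,c)\ll\sum_{l,m\in\{k-1,k\}}p^{l+m}\mu(l,m).
    \end{equation}
    For $u=0$, the claim follows from Lemma~\ref{lem:cubic_measure}, as the content of $F_c$ divides $2h^2$.

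    Let $u\ne0$ and $\gamma=v_p(g)$. We write $t=z+st_0$ with $z\in\Lambda_u\otimes\ZZ_p$ and a fixed $t_0\in\Lambda$ such that $u'\cdot t_0=1$. The condition $p^m\mid u\cdot t$ means $v_p(s)\ge m-\gamma$. Hence $\mu(l,m)\le p^{\gamma-m}$, which gives \eqref{eq:A_trivial}.

    Next, we claim that
    \begin{equation}\label{eq:A_general}
        A_{p^k}(u,c)\ll p^{k+\gamma-\lceil(k-1-\gamma-j_p)/3\rceil}.
    \end{equation}
    By \eqref{eq:A_trivial}, we may assume $k-1>\gamma$. If three coordinates of $u'$ are congruent modulo $p$, then $u'\cdot t$ is congruent to a unit times the remaining $t_i$. In this case, $\mu(l,m)=0$ for all $m>\gamma$. Otherwise, the conditions defining $\mu(l,m)$ imply $p^{k-1-\gamma}\mid4F_{u,c}(z)$, and we apply Lemma~\ref{lem:cubic_measure} to $z$.

    Suppose that $p\nmid\kappa$. Then $\gamma=j_p=0$, so \eqref{eq:A_general} is the second bound in \eqref{eq:A_primitive}. The same arguments give $\mu(1,1)\ll p^{-2}$ and $\mu(0,1),\mu(1,0)\ll p^{-1}$, which proves the first one by \eqref{eq:A_measure}.

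    For $k\le2$, the bound \eqref{eq:A_kappa} follows from \eqref{eq:A_primitive} if $p\nmid\kappa$. If $p\mid\kappa$, it follows from \eqref{eq:A_trivial} because $v_p(\kappa)\ge\gamma+1$. For $k\ge3$, the exponent in \eqref{eq:A_general} is at most
    \begin{equation*}
        \frac{2k+1}3+\frac{4\gamma+j_p}3\le\frac{5k}6+v_p(\kappa).\qedhere
    \end{equation*}
\end{proof}

The factor $\kappa$ is harmless on average. Let
\begin{equation*}
    u^\sharp:=(u_1+u_2-u_3-u_4,\ u_1-u_2+u_3-u_4,\ u_1-u_2-u_3+u_4).
\end{equation*}

\begin{lemma}\label{lem:kappa}
    Let $1\le D\ll X^{O(1)}$. The sum of $\kappa(u,c)$ over all $(u,c)$ with $|u|\le D$, $|c|\le C$ and $u_1^\sharp u_2^\sharp u_3^\sharp\Pi(c)\ne0$ is $\lesssim D^3C^4$.
\end{lemma}

\begin{proof}
    For $z\in(\ZZ\setminus\{0\})^n$, let $\Gamma(z):=\lcm_{i<j}\gcd(z_i,z_j)$. This is a product of pairwise coprime integers $d_{ij}$ with $d_{ij}\mid z_i,z_j$. For given $d_{ij}$, at most $(2Z)^n/\prod d_{ij}^2$ vectors with $|z|\le Z$ satisfy these conditions. Hence
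    \begin{equation}\label{eq:Gamma}
        \sum_{|z|\le Z}\Gamma(z)\le(2Z)^n(1+\log Z)^{n(n-1)/2}\qquad(Z\ge1).
    \end{equation}

    We show that $\kappa\mid g^2\Gamma(c)\Gamma(u'^\sharp)$. Clearly, $h\mid\Gamma(c)$. Let $p$ be a prime with $j_p>0$, so that no three coordinates of $u'$ are congruent modulo $p$. After renumbering, the only possible congruences are $u_1'\equiv u_2'$ and $u_3'\equiv u_4'$, and $b:=v_p(u_3'-u_4')\le v_p(u_1'-u_2')$. Then $p^b$ divides two coordinates of $u'^\sharp$. The vector
    \begin{equation*}
        (0,\ u_3'-u_4',\ u_4'-u_2',\ u_2'-u_3')
    \end{equation*}
    lies in $\Lambda_u$, and the value of $F_c$ there has valuation $2v_p(c_1)+b$. The same holds with the indices $1$ and $2$ exchanged. Hence $j_p\le2v_p(\gcd(c_1,c_2))+b$, as required.

    Since $u'\mapsto u'^\sharp$ is injective on $\Lambda^\vee$, our sum is $\lesssim C^4\sum_{g\le D}g^2(D/g)^3$ by \eqref{eq:Gamma}.
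\end{proof}

\section{Estimation of the dual sum}\label{sec:second}

In view of Proposition~\ref{prop:first}, it remains to treat the case $P\ge X^{4/3}$, which we assume up to Proposition~\ref{prop:second}. Let $D:=X^\epsilon P/T\ge1$. By \eqref{eq:J}, the terms with $|u|>D$ in \eqref{eq:Sigma_dual} contribute $O_\epsilon(1)$ in total.

We now have $C\lesssim P/X$. The inequality $P^2\le TX^2$ implies $P^6\le P^2T^2X^4$ and $T^3X^2\ge P^6/X^4\ge P^3$. Therefore,
\begin{equation}\label{eq:DC}
    D^2C^4+D^3C^2\lesssim\frac{P^6}{T^2X^4}+\frac{P^5}{T^3X^2}\ll P^2.
\end{equation}

All pairs $(u,c)$ below satisfy $|u|\le D$, $|c|\le C$ and $\Pi(c)\ne0$. We call such a pair \emph{generic} if the following conditions hold, and \emph{exceptional} otherwise:
\begin{itemize}
    \item[(G1)] The four coordinates of $u$ are distinct, and $u_1^\sharp u_2^\sharp u_3^\sharp\ne0$.
    \item[(G2)] The form $F_{u,c}$ is irreducible over $\QQ$.
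    \item[(G3)] For a zero $t^*\in\Lambda_u\otimes K$ of $F_{u,c}$ over the corresponding cubic field $K$, the product $t_1^*t_2^*t_3^*t_4^*$ is not a square in $K$.
\end{itemize}
For $u\ne0$, these conditions depend only on $(u',c)$.

\subsection{The exceptional pairs}

\begin{lemma}\label{lem:exceptional}
    For $1\le Z\le D$, the number of exceptional pairs $(u,c)$ with $u$ primitive and $|u|\le Z$ is $\lesssim Z^2C^4+Z^3C^2$.
\end{lemma}

\begin{proof}
    There are $O(Z^2C^4)$ pairs violating (G1). We assume (G1) in the following.

    If (G2) fails, there is a primitive $t\in\Lambda_u$ with $F_c(t)=0$. By (G1), it is none of the $P_{ij}$, so all $t_i$ are nonzero. Modulo $\gcd(t_1,t_2)$, the number $t_3\equiv-t_4$ is a unit, and $0=u\cdot t\equiv(u_3-u_4)t_3$. Hence $\gcd(t_1,t_2)\mid u_3-u_4$. Since $t_1\mid c_1^2t_2t_3t_4$, this and its analogues give
    \begin{equation}\label{eq:t_divides}
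        t_1\mid c_1^2(u_2-u_3)(u_2-u_4)(u_3-u_4),
    \end{equation}
    and similarly for the other $t_i$.

    The four nonzero numbers $c_i^2/t_i$ cannot have all their pairwise sums equal to zero. By symmetry, we may assume $c_3^2/t_3+c_4^2/t_4\ne0$. We fix $u,c_3,c_4$ in $O(Z^3C^2)$ ways. By \eqref{eq:t_divides}, there are $\lesssim1$ choices for $t_3,t_4$. They determine $t_1,t_2$ because $u_1\ne u_2$. Now $F_c(t)=0$ prescribes a nonzero value of $t_2c_1^2+t_1c_2^2$. For nonzero integers $a,b,n$, the equation $ac_1^2+bc_2^2=n$ has $O_\epsilon(|abnC|^\epsilon)$ solutions of size at most $C$ \cite[Lemma~3.5]{VW95}. Hence this case contributes $\lesssim Z^3C^2$ pairs.

    Finally, suppose that (G2) holds and (G3) fails. The forms $\sum t_ix_i^2$ with $t\in\Lambda_u$ define a pencil of conics in the plane $c\cdot x=0$, whose discriminant is a nonzero multiple of $F_{u,c}$. As this is separable, the pencil has four distinct base points. Its singular members are the pairs of lines given by the three ways of pairing them.

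    The two lines of the member $t^*$ lie in the two rulings of the smooth quadric $\sum t_i^*x_i^2=0$. Its discriminant is a square in $K$, so both lines are defined over $K$. By (G2), the Galois group of the base points is a subgroup of $S_4$ that contains a $3$-cycle. It does not contain $A_4$, since some double transposition fixes all three pairings and exchanges our two lines. Therefore, it fixes a base point.

    Thus there is a primitive $x\in\ZZ^4$ such that $c\cdot x=0$ and $(x_1^2,\dots,x_4^2)$ is orthogonal to $\Lambda_u$. As $u$ is primitive, this means that
    \begin{equation}\label{eq:base_point}
        x_i^2-x_j^2=n(u_i-u_j)\quad\text{for all }i,j,
    \end{equation}
    for some $n\in\ZZ$. We have $n\ne0$ since $\Pi_0(c)\ne0$, and $\gcd(n,x_1)=1$ since $x$ is primitive. The form $\Pi_0$ is a polynomial in the squares of its variables, so
    \begin{equation*}
        0=\Pi_0(c_1x_1,\dots,c_4x_4)\equiv x_1^8\,\Pi_0(c)\pmod n.
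    \end{equation*}
    Hence $n\mid\Pi_0(c)$. We fix $c$, $n$, $u_1-u_2$ and $u_1-u_3$ in $\lesssim Z^2C^4$ ways. Then \eqref{eq:base_point} leaves $\lesssim1$ choices for $x_1,x_2,x_3$. These determine $x_4$ via $c\cdot x=0$, and hence $u$.
\end{proof}

\begin{prop}\label{prop:exceptional}
    The sum of $|\Sigma(u,c)|$ over all exceptional pairs is $\lesssim1$.
\end{prop}

\begin{proof}
    By \eqref{eq:Sigma_dual} and \eqref{eq:J}, we have
    \begin{equation*}
        \Sigma(u,c)\ll\frac1{P^2R}\sum_{q\le3R}|A_q(u,c)|.
    \end{equation*}

    For $u=0$, we separate the part of $q$ that divides $(2\Pi(c))^\infty$. Lemmas~\ref{lem:good} and \ref{lem:bad} show that the sum over $q$ is $\lesssim hR^{5/3}$. The sum of $h$ over all $c$ is $O(C^4)$, so these pairs contribute
    \begin{equation*}
        \lesssim\frac{C^4R^{2/3}}{P^2}\lesssim\frac{P^{8/3}}{X^4}\le1.
    \end{equation*}

    Let $u\ne0$. For each of the $\lesssim1$ integers $q\le3R$ with $q\mid\kappa^\infty$, we have $|A_q(u,c)|/q\lesssim g$ by \eqref{eq:A_trivial}. For $p\nmid\kappa$, we have $\sum_{k\ge1}|A_{p^k}(u,c)|p^{-k}\ll1/p$ by \eqref{eq:A_primitive}. Hence $\sum_{q\le3R}|A_q(u,c)|/q\lesssim g$, and $\Sigma(u,c)\lesssim g/P^2$. By Lemma~\ref{lem:exceptional} and \eqref{eq:DC}, the total contribution is
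    \begin{equation*}
        \lesssim\frac1{P^2}\sum_{g\le D}g\left(\frac{D^2C^4}{g^2}+\frac{D^3C^2}{g^3}\right)\lesssim1.\qedhere
    \end{equation*}
\end{proof}

\subsection{The generic pairs}

\begin{prop}\label{prop:generic}
    Assume Hypothesis \textup{(L)}. For every generic pair $(u,c)$, we have
    \begin{equation*}
        \Sigma(u,c)\lesssim\frac{\kappa(u,c)\,\theta^{1/2}Y^{1/3}}{P^{5/2}}.
    \end{equation*}
\end{prop}

\begin{proof}
    We have $0<|\Delta|\ll X^{O(1)}$ for $\Delta=\Delta(u,c)$. By (G3), $K':=K(\sqrt{t_1^*t_2^*t_3^*t_4^*})$ is a quadratic extension of $K$; let $\psi$ be its character.

    Let $p\nmid\Delta$. The subscheme $F_{u,c}=0$ of $\PP^1$ over $\ZZ_p$ is finite \'etale, so it is the spectrum of $\mathcal{O}_K\otimes\ZZ_p$. By Lemma~\ref{lem:curve}, none of the $t_i$ vanishes at any of its points. Hence $K'/\QQ$ is unramified at $p$. Furthermore, the zeros $t$ of $F_{u,c}$ over $\FF_p$ correspond to the prime ideals $\mathfrak{p}$ of $K$ of norm $p$, with $\psi(\mathfrak{p})=\chi_p(t_1t_2t_3t_4)$. Therefore, $|\disc K'|\ll X^{O(1)}$, and by Lemma~\ref{lem:good},
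    \begin{equation}\label{eq:coefficient}
        A_p(u,c)=\sum_{\mathfrak{N}\mathfrak{p}=p}\psi(\mathfrak{p})+O(p^{-1/2}).
    \end{equation}

    We write $q=mq'$, where $m\in[Y,2Y)$ is the cube-full part of $q$. By Lemma~\ref{lem:good}, we may assume $m\mid\Delta^\infty$, which leaves $\lesssim1$ choices for $m$. For each of them, $q'$ runs through the cube-free integers coprime to $m$, with Dirichlet series
    \begin{equation*}
        A_m(u,c)\prod_{p\nmid m}\left(1+\frac{A_p(u,c)}{p^s}+\frac{A_{p^2}(u,c)}{p^{2s}}\right)=:L(s,\psi)\Psi_m(s).
    \end{equation*}
    Let $\Re s\ge1/2+\epsilon$. By \eqref{eq:coefficient} and Lemma~\ref{lem:good}, the Euler factor of $\Psi_m$ at $p\nmid\Delta$ is $1+O(p^{-1-\epsilon})$. By \eqref{eq:A_kappa}, a prime $p\mid\Delta$ contributes $O(p^{v_p(\kappa)+5v_p(m)/6})$, including its factor of $A_m(u,c)$. Thus $\Psi_m$ is holomorphic in this half-plane, with $\Psi_m(s)\lesssim\kappa m^{5/6}$.

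    By \eqref{eq:J}, the Mellin transform of
    \begin{equation*}
        \rho\mapsto\frac{w(\rho)}{\rho^3}J\left(\frac{Tu}{R\rho},\frac{Xc}{R\rho}\right)
    \end{equation*}
    is $\ll\theta^{-2}(1+|s|)^{-n}$ in vertical strips. We apply Mellin inversion to the sum over $q'$ in \eqref{eq:Sigma_dual}. Since $L(s,\psi)$ is entire and of polynomial growth in vertical strips, we can move the contour to $\Re s=1/2+\epsilon$. There, Hypothesis (L) gives the bound
    \begin{equation*}
        \lesssim\frac1{R^3\theta^2}\left(\frac Rm\right)^{1/2}\kappa m^{5/6}\ll\frac{\kappa\,\theta^{1/2}Y^{1/3}}{P^{5/2}}.\qedhere
    \end{equation*}
\end{proof}

\begin{prop}\label{prop:second}
    Assume Hypothesis \textup{(L)}. For $P\ge X^{4/3}$, we have
    \begin{equation*}
        \sum_{c\in\ZZ^4}|\Sigma(c)|\lesssim1+\frac{P^{9/2}\theta^{1/2}Y^{1/3}}{T^3X^4}.
    \end{equation*}
\end{prop}

\begin{proof}
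    The vectors $c$ with $|c|>C$ or $\Pi(c)=0$ contribute $\lesssim1$ by \eqref{eq:localization} and Proposition~\ref{prop:first}. For the others, we use \eqref{eq:Sigma_dual}, Propositions~\ref{prop:exceptional} and \ref{prop:generic}, and Lemma~\ref{lem:kappa}, noting that $D^3C^4\lesssim P^7/(T^3X^4)$.
\end{proof}

\subsection{Completion of the proof}

\begin{prop}\label{prop:S}
    Under Hypothesis \textup{(L)}, the estimate \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
    Let $1/3\le T\le X$, and let $R,\theta,Y$ be as in \eqref{eq:ranges}. We claim that $\sum_c|\Sigma(c)|\lesssim1$. For $P<X^{4/3}$, this is Proposition~\ref{prop:first}. Otherwise, we observe that
    \begin{equation*}
        \frac{P^3}{X^4\theta Y^{2/3}}\cdot\left(\frac{P^{9/2}\theta^{1/2}Y^{1/3}}{T^3X^4}\right)^2=\left(\frac PQ\right)^{12}\le1.
    \end{equation*}
    Hence one of the two factors on the left is at most $1$, and the claim follows from Proposition~\ref{prop:first} or \ref{prop:second}. By Lemma~\ref{lem:dyadic}, we obtain $\Ss(T)\lesssim T^2X^2$, and Lemma~\ref{lem:coprime} gives the result.
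\end{proof}

In the remaining steps, we use the following covering argument. Let $\Lambda'\subset\ZZ^4$ be a lattice of rank $2$, and let $T\ge Z\ge1$. Then
\begin{equation}\label{eq:covering}
    |\{t\in\Lambda':|t|\le T\}|\ll(T/Z)^2\,|\{t\in\Lambda':|t|\le Z\}|.
\end{equation}
Indeed, the set on the left is covered by $O((T/Z)^2)$ subsets of $\Lambda'$ of diameter at most $Z$, each of which can be translated into the set on the right.

\begin{proof}[Proof of the Theorem]
    For finite $\As\subset\ZZ^2$, let $\|\As\|$ be the $L^4$-norm on $[0,1]^2$ of
    \begin{equation*}
        f_\As(\alpha,\beta):=\sum_{(t,x)\in\As}e(\alpha tx^2+\beta t).
    \end{equation*}
    Since $\|\As\|^4$ counts solutions, $\|\As\|$ is increasing in $\As$. It is also subadditive, and invariant under changing the sign of $t$ or of $x$. If $\As$ is symmetric in $t$, then $\|\As\|^4$ is the number of solutions of \eqref{eq:system} with all $(t_i,x_i)\in\As$.

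    For $Z\ge1$, let $\As(T,Z):=\{(t,x):0<|t|\le T,\ Z\le x<2Z\}$. If $T\le Z$, a dyadic decomposition in $t$ and Proposition~\ref{prop:S} give $\|\As(T,Z)\|^4\ll_\epsilon T^2Z^{2+\epsilon}$, as $\epsilon$ was arbitrary. Adding the points with $t=0$ changes the norm by $O(Z)$. Hence \eqref{eq:system} has $O_\epsilon(Z^{4+\epsilon})$ solutions with $|t|\le Z\le x_i<2Z$.

    Now let $T>Z$. The solutions with $x_1=\dots=x_4$ contribute $O(T^3Z)$ to $\|\As(T,Z)\|^4$. For every other $x$, the solutions $t$ of \eqref{eq:system} form a lattice of rank $2$, to which we apply \eqref{eq:covering}. In all cases, we obtain
    \begin{equation*}
        \|\As(T,Z)\|^4\ll_\epsilon T^2Z^{2+\epsilon}+T^3Z.
    \end{equation*}
    The points with $x=0$ form a set of norm $O(T^{3/4})$. Summing the norms over the powers of two $Z\le X$ gives \eqref{eq:main_E}.

    For \eqref{eq:main_N}, let $t_i:=a_i\ell_i(y)$ and $b_i:=a_1a_2a_3a_4/a_i$. The map $y\mapsto t$ is injective, with $|t|\ll_V|y|$. A point of $U(\QQ)$ gives a solution of
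    \begin{equation}\label{eq:twisted}
        \sum_it_i=\sum_ib_it_ix_i^2=0
    \end{equation}
    such that all $t_i$ are nonzero and the $b_ix_i^2$ are not all equal. By H\"older's inequality, the number of solutions of \eqref{eq:twisted} with all $(t_i,x_i)\in\As$ is
    \begin{equation*}
        \int_0^1\int_0^1\prod_{i=1}^4f_\As(b_i\alpha,\beta)\ddd\beta\ddd\alpha\le\|\As\|^4.
    \end{equation*}
    Consider the points of $U(\QQ)$ with $|y|\le T$ and $|x|\le X$. For $T\le X$, their number is $\ll T^2X^{2+\epsilon}$ by \eqref{eq:main_E}. For $T>X$, it is
    \begin{equation*}
        \ll(T/X)^2(E(X,X)+X^4)\ll T^2X^{2+\epsilon}
    \end{equation*}
    by \eqref{eq:covering}, where the term $X^4$ allows for vanishing $t_i$. A dyadic decomposition in $|y|$ gives the upper bound in \eqref{eq:main_N}.

    For the lower bound, fix $x$ such that the $b_ix_i^2$ are pairwise distinct. The fiber of $V$ over $x$ is a line that meets $U$, and it contains $\gg B$ rational points of height at most $B$.
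\end{proof}

\begin{proof}[Proof of the Corollary]
    In $L^2$, we have
    \begin{equation*}
        Z_{N,M}(\alpha,\beta)-M=\sum_{t\ne0}\lambda_t\sum_{n=1}^Ne(t(\alpha n^2-\beta)),\qquad|\lambda_t|\le\min\left\{\frac MN,\frac1{|t|}\right\}.
    \end{equation*}
    Expanding the fourth power shows that the part with $T\le|t|<2T$ has $L^4$-norm at most $\min\{M/N,1/T\}E(2T,N)^{1/4}$. By \eqref{eq:main_E}, the sum of these norms over all powers of two $T$ is $\ll M^{1/2}N^{\epsilon/4}+M^{1/4}$. This proves \eqref{eq:central_moment}.

    Fix $\delta>0$ and $\rho>1$, and consider the pairs $(N,M)$ with $N=\lfloor\rho^i\rfloor$, $M=N\rho^{-j}$ and $M\ge N^{\delta/2}$, for integers $i,j\ge0$. By \eqref{eq:central_moment}, the sum of
    \begin{equation}\label{eq:deviation}
        \int_0^1\left(\frac{Z_{N,M}(\alpha,\beta)}M-1\right)^4\ddd\beta
    \end{equation}
    over these pairs is integrable in $\alpha$. Hence \eqref{eq:deviation} tends to $0$ along them for almost all $\alpha$. Since $Z_{N,M}$ is increasing as a function of $N$ and $M/N$, comparison with neighboring pairs shows that \eqref{eq:deviation} is $O((\rho^2-1)^4)+o(1)$, uniformly for $N^\delta\le M\le N$. We let $\rho\to1$ and $\delta\to0$ through countable sets. Then $Z_{N,M}/M\to1$ in $L^4([0,1])$ for almost all $\alpha$, and therefore also in $L^3([0,1])$.
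\end{proof}

\end{document}
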